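# Which open 3-manifolds have a JSJ splitting?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for an open, orientable, irreducible 3-manifold to have a JSJ splitting along tori and open annuli. In particular, Maillot's existence theorem holds without two of its four hypotheses, without bounded geometry and without uniform constants. We also construct a manifold with no canonical tori and no JSJ splitting, as Maillot predicted.

## 1. Introduction

Throughout, $M$ is a connected, open, orientable, irreducible PL 3-manifold, and *incompressible* means $\pi_1$-injective. Two embedded incompressible tori *cross* if they cannot be made disjoint by isotopy (equivalently, by homotopy: see Lemma 2.1). An incompressible torus is *canonical* if it crosses no other [NS]. A 3-manifold is *atoroidal* if its incompressible tori are all boundary-parallel.

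Following Maillot [M1], a **JSJ splitting** of $M$ is a locally finite collection $\mathcal C$ of disjoint, properly embedded, incompressible tori and open annuli such that:

- each piece of $M$ cut along $\mathcal C$ is Seifert fibred or atoroidal;
- each torus of $\mathcal C$ is canonical, and each canonical torus is homotopic to a torus of $\mathcal C$;
- each incompressible torus is homotopic into a Seifert piece.

### Previous results

The compact theory is due to Jaco–Shalen [JS] and Johannson [Jo]. Maillot [M2, M3] found open manifolds with no JSJ splitting, in which the canonical tori cannot be made locally finite.

The best general existence theorem I know is [M1, Theorem 1.1]. It gives a JSJ splitting when $M$ has a triangulation of bounded geometry satisfying four hypotheses. The *weight* of a surface is its number of intersections with the 1-skeleton.

- **(A)** The canonical tori have representatives of uniformly bounded weight.
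- **(B)** Each point of a least weight normal noncanonical incompressible torus lies on a *special* curve of uniformly bounded length. Special curves are the essential curves of the slope in which crossing tori meet the given torus.
- **(C)** Near each tetrahedron that such a torus meets more than once, it is crossed by a torus of bounded weight.
- **(D)** Two disjoint such tori, each meeting a tetrahedron in one disc, are joined through that tetrahedron by an annulus bounded by special curves.

Maillot asks whether (A) alone suffices. He expects that it does not, on the evidence of an orbifold example.

Decompositions are also known for irreducible open graph manifolds [M4], and for manifolds exhausted by compact hyperbolizable submanifolds with incompressible boundary [C].

### New results

A *system* is a finite union of disjoint, pairwise non-isotopic incompressible tori. Two systems are *equivalent* if their components represent the same isotopy classes.

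A family $\mathcal F$ of incompressible tori *dominates* an incompressible torus $T$, written $T\prec\mathcal F$, if there is a finite $\mathcal F_0\subset\mathcal F$ such that every torus crossing $T$ crosses a member of $\mathcal F_0$.

**Theorem 1.** *The following are equivalent.*

1. *$M$ has a JSJ splitting.*
2. *Every compact set lies in the interior of a compact 3-submanifold $L$ such that every system is equivalent to one meeting $\partial L$ transversally, in non-contractible curves only.*
3. *$M$ has a triangulation with the following property. For every compact $K$ there is a compact $L$ such that every system is equivalent to a normal system $S$ in which each point of $S\cap K$ lies on a non-contractible loop contained in $S\cap L$.*
4. *Some locally finite family of incompressible tori, not necessarily disjoint, represents every canonical class and dominates every incompressible torus.*

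Here and below, "non-contractible" means non-contractible in $M$.

**Corollary 2.** *Let $M$ have an arbitrary triangulation, and assume:*

**(B′)** *For each tetrahedron $\sigma$ there is a compact $L_\sigma$ such that, for every least weight normal noncanonical incompressible torus $T$, each point of $T\cap\sigma$ lies on a non-contractible loop in $T\cap L_\sigma$.*

*Then $M$ has a JSJ splitting if and only if the canonical classes have a locally finite family of representatives. In particular, (A) and (B) alone imply that $M$ has a JSJ splitting.*

**Corollary 3.** *If $M$ is exhausted by compact submanifolds whose boundaries are incompressible in $M$, then $M$ has a JSJ splitting.*

**Theorem 4.** *There is a one-ended $M$ with no canonical torus and no JSJ splitting. Thus (A) alone does not suffice.*

I recall a preprint of B. Winters on characteristic pairs in end-irreducible manifolds, which I have not been able to consult. Corollary 3 may overlap with it.

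The proofs use Kneser–Haken counting and the classical Seifert fibration on a neighbourhood of two crossing tori, which is also used in [M1]. The main new step is Proposition 4.1. It implies that finitely many tori, together with those avoiding a given compact set, dominate all tori. This replaces the limits of minimal surfaces taken in [M1].

## 2. Tools

Write $M|S$ for $M$ cut along $S$. Let $\mathcal T$ be the countable set of isotopy classes of incompressible tori, and let $\mathcal T(K)$ consist of the classes having a representative disjoint from $K$. We often identify a torus with its class. Write $\mathcal A\prec\mathcal F$ if $\mathcal F$ dominates each member of $\mathcal A$. This relation is reflexive and transitive.

The manifold $M$ is aspherical, so $\pi_1M$ is torsion-free. We use the following known facts. For (F1)–(F4) see [W, §5], [J, Chapter VI] and [H].

**(F1)** A compressible torus in $M$ bounds a solid torus or lies in a ball.

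**(F2)** In an orientable irreducible 3-manifold with incompressible boundary, a proper incompressible compact annulus is boundary-parallel if a spanning arc is homotopic, rel endpoints, into the boundary.

**(F3)** If $T,T'$ are disjoint incompressible tori and $T$ is homotopic into $T'$, then they cobound $T^2\times I$.

**(F4)** Let $N$ be a compact connected orientable Seifert manifold with nonempty boundary. Any finite disjoint union of incompressible tori in $N$ is isotopic to a *vertical* surface, that is, a union of regular fibres. Suppose $N$ is not a solid torus, $T^2\times I$, or the twisted $I$-bundle $K^2\tilde\times I$ over the Klein bottle. Then the surface may also include incompressible annuli that are not boundary-parallel, and the fibration of $N$ is unique up to isotopy. Each of $T^2\times I$ and $K^2\tilde\times I$ contains just one class of incompressible tori.

**(F5)** For a compact orientable irreducible 3-manifold $L$ there is a bound on the number of parallelism classes in any disjoint family of incompressible tori and non-boundary-parallel incompressible annuli. The boundary of $L$ may be compressible. This is a special case of [FF].

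### 2.1. Tightening

Let $S$ and $S'$ be transverse, properly embedded, incompressible surfaces in $M$. Assume the components of $S$ are tori and those of $S'$ are tori or open annuli.

Suppose a compact region $R$ has boundary $P\cup P'$, where
$$P=R\cap S,\qquad P'\subset S',\qquad P\cap P'=\partial P=\partial P'.$$
Suppose also that either $R$ is a ball and $P,P'$ are discs, or $R$ is a solid torus through which the annuli $P,P'$ are parallel. A *move* on $S$ pushes $P$ across $R$ and slightly beyond $P'$. It changes one component of $S$ by an isotopy, removes some curves of $S\cap S'$, and creates none. Call $S$ *tight* against $S'$ if no move is possible.

**Lemma 2.1.**

(a) *If $S$ is tight, all curves of $S\cap S'$ are non-contractible. No annulus of $S|S'$ is boundary-parallel in $M|S'$, and no compact annulus of $S'|S$ is boundary-parallel in $M|S$.*

(b) *If $S$ is tight and components $T\subset S$, $T'\subset S'$ meet, then $T$ cannot be homotoped off $T'$.*

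(c) *Suppose $S$ is compact, or all components of $S'$ are compact. Then $S$ can be made tight, moving each component $T$ finitely often. Moreover $T$ stays in any prescribed neighbourhood of the union $T^+$ of $T$ and the components of $S'$ it initially meets.*

*Proof.* (a) A contractible intersection curve bounds discs in both surfaces. Take an innermost such disc $P'\subset S'$, and the disc $P\subset S$ with the same boundary. They bound a ball $R$. Each component of $S\setminus P$ misses $\partial R$ and contains a non-contractible loop, so $R\cap S=P$. This gives a move.

A boundary-parallel annulus of $S'|S$ gives a move directly. For a boundary-parallel annulus of $S|S'$, the other pieces of $S$ in the parallelism region are also annuli parallel into $S'$, and an innermost one gives a move.

(b) Take a loop $\gamma\subset T$ meeting each curve of $T\cap S'$ once, transversally. A lift of $\gamma$ to the universal cover defines a bi-infinite path in the tree dual to the preimage of $S'$. By (a) and (F2), this path does not backtrack, so it is the axis of the corresponding deck transformation. Every path invariant under that transformation contains the axis. Hence every loop homotopic to $\gamma$ meets $T'$.

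(c) Each component has finitely many intersection curves, and the assertion about neighbourhoods follows from the definition of a move. This settles the compact case.

Otherwise the compact sets $T^+$ form a locally finite family. Choose their neighbourhoods to be locally finite too. Number the components of $S$, and always move the first one that admits a move. Each component eventually stops, and the limit is properly embedded. If a component admitted a move in the limit, it would admit that move at all late stages. Infinitely many moves would then have been made on it and its predecessors, which is impossible. ∎

In particular, every finite set of pairwise non-crossing classes is represented by a system.

### 2.2. Seifert submanifolds

A *Seifert submanifold* will mean a Seifert fibred 3-submanifold $N$, closed as a subset of $M$, whose regular fibres are non-contractible and each of whose components contains a torus incompressible in $M$. Its boundary consists of tori and incompressible open annuli.

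By (F1), a compressible boundary torus bounds a solid torus. This solid torus contains no component of $N$, so it is the closure of a complementary component. The fibre is not a meridian, so the fibration extends over it with at most one singular fibre. Adding all these solid tori gives a Seifert submanifold $\widehat N$ with incompressible boundary, the *filling* of $N$.

Call $N$ *large* if it is compact, its boundary is incompressible in $M$, and no component is $T^2\times I$ or $K^2\tilde\times I$. We allow $N=\emptyset$. Call an open set $W\subset M$ *full* if it contains every solid torus whose boundary it contains.

**Lemma 2.2.** *Let $N$ be large and let $T,U$ be crossing tori. There is a large $N'$, containing $N$ in its interior and extending its fibration, into which $T$ and $U$ can be isotoped. If $N\cup T\cup U$ lies in a full open set $W$, we can take $N'\subset W$.*

*Proof.* Tighten $T$ against $\partial N$ and make $T\cap N$ vertical by (F4).

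If $T$ meets $N$, its pieces outside $N$ are annuli bounded by fibres. So the fibration extends to a regular neighbourhood of $N\cup T$. Fill this neighbourhood and repeat with $U$, which cannot be disjoint from it.

If $T$ misses $N$, tighten $U$ against $\partial N\cup T$ and make $U\cap N$ vertical. The intersection curves cut $T$ and $U$ into annuli. So the fibration extends to a regular neighbourhood of $N\cup T\cup U$, which we fill.

Every component obtained contains a component of $N$ or two crossing tori, so it is large. All steps can be performed in $W$. ∎

**Lemma 2.3.** *Let $E$ and $O$ be Seifert submanifolds all of whose components are large. There is a Seifert submanifold $\Sigma$ with incompressible boundary into which each component of $E$ and of $O$ can be isotoped. If $E\cup O$ misses a locally finite union $C$ of incompressible tori, we can arrange that $\Sigma$ misses $C$.*

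*Proof.* Tighten $\partial O$ against $\partial E$, carrying $O$ along. Each move changes just one component of $O$. The resulting components are compact and disjoint, and are locally finite because their boundaries are. The regions of the moves contain no incompressible torus, so they miss $C$.

By Lemma 2.1(a) and (F4), we can isotope the two fibrations so that $\partial O\cap E$ is vertical in $E$ and $\partial E\cap O$ is vertical in $O$. Now $E\cup O$ is obtained by gluing $E$ to $Q=\overline{O\setminus E}$ along annuli and tori that are vertical on both sides. The fibre slopes agree on the annuli.

Suppose they disagree on a torus $U\subset\partial E\cap O$. Let $V$ be the component of $E\cap O$ containing $U$. It has two non-isotopic fibrations and is not a solid torus, so it is $T^2\times I$ or $K^2\tilde\times I$. It is therefore not a component of $E$, and $\partial V$ must meet $\partial O$. Hence $V\cong T^2\times I$, and its other boundary torus $U'$ meets $\partial O$.

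The slopes also disagree on $U'$, so $U'$ contains no curve of $\partial E\cap\partial O$. Thus $U'\subset\partial O$, and $V$ is a boundary collar of $O$. Remove from $O$ a slightly larger fibred collar. This changes $O$ by an isotopy and eliminates the gluing along $U$.

After doing this for every such $U$, isotope the fibration of $Q$ near the remaining gluing surfaces to match that of $E$. Let $\Sigma$ be the filling of $E\cup O$. The added solid tori miss $C$. ∎

### 2.3. Curves in the base

For large $N$, let $F_N$ be its base with the cone points deleted. Each component has nonempty boundary and negative Euler characteristic, and may be non-orientable. Give $F_N$ a hyperbolic metric with geodesic boundary and cusps.

A *curve* is an isotopy class of two-sided simple closed curves bounding neither a disc nor a once-punctured disc. We identify curves with simple closed geodesics. A curve bounding a Möbius band corresponds to the one-sided core geodesic. Two curves *cross* if their geodesics are distinct and meet.

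The torus $T(c)$ over a curve $c$ is incompressible. By (F4), every incompressible torus in $N$ is isotopic to some $T(c)$. If $N\subset N'$ as in Lemma 2.2, then $F_N$ is a $\pi_1$-injective subsurface of $F_{N'}$.

**Lemma 2.4.** *The tori $T(c)$ and $T(c')$ cross in $M$ if and only if $c$ and $c'$ cross.*

*Proof.* Non-crossing curves have disjoint representatives. Represent crossing curves by their geodesics, or by boundaries of thin neighbourhoods of the one-sided ones. These representatives meet and form no bigon in $F_N$.

A move between the two tori would have as its region a solid torus $R$ bounded by two vertical annuli. Since $R$ contains no component of $\partial N$, it lies in $N$ and is a union of fibres. A regular fibre generates $\pi_1R$, so the base of $R$ is a disc without cone points. This would be a bigon. The tori are therefore tight, and Lemma 2.1(b) applies. ∎

A *pants decomposition* is a maximal set of pairwise non-crossing curves. It includes the boundary curves, and its geodesics cut the surface into pairs of pants, possibly with cusps.

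Let $c$ be a non-boundary member. The union of $c$ with the adjacent open pants is a four-holed sphere, a one-holed torus or Klein bottle, or a two-holed projective plane. In each case it contains a curve $c^*$ crossing $c$, which we call a *dual*. In particular, **every non-boundary curve is crossed by another curve**.

A *marking* of a surface $Y$ is a pants decomposition together with a dual for each non-boundary member. Suppose $\operatorname{int}Y$ is a union of complementary components of disjoint simple closed geodesics in a larger surface. Then:

$(\ast)$ Every simple closed geodesic meeting $\operatorname{int}Y$ crosses a member of the marking.

Indeed, if it crosses no pants curve, it is a non-boundary pants curve, and so crosses its dual.

**Lemma 2.5.** *$\mathcal T$ is dominated by the union of six sets, each consisting of pairwise non-crossing classes.*

*Proof.* By Lemma 2.2 there are large $N_1\subset N_2\subset\cdots$, with compatible fibrations, such that every noncanonical torus is isotopic into some $N_k$. Choose pants decompositions of the $F_{N_k}$, each extending the previous one, and let $\Pi$ be their union. Choose a dual for each member of $\Pi$ that eventually becomes non-boundary.

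Two duals can cross only if their pants curves are adjacent to a common pair of pants. This adjacency graph has degree at most four, so it has a colouring with five colours. Take the tori over $\Pi$ and over the five colour classes of duals. By Lemma 2.4, each of these six sets is pairwise non-crossing.

Canonical tori are dominated by the empty set. If $T$ is noncanonical, choose $N_k$ containing, up to isotopy, both $T$ and a torus crossing it. Then $T=T(c)$ with $c$ in the interior of $F_{N_k}$. Any torus crossing $T$ is $T(u)$ for a curve $u$ crossing $c$ in some $F_{N_l}$, $l\ge k$. By $(\ast)$, $u$ crosses the chosen marking of $F_{N_k}$. The finitely many tori over this marking thus dominate $T$. ∎

## 3. Constructing the splitting: (4) implies (1)

If $\mathcal T=\emptyset$, take $\mathcal C=\emptyset$. Otherwise let $\mathcal F$ be as in (4), with no class repeated.

**Shells.** Given a locally finite family of compact sets, choose an exhaustion $M_1\subset M_2\subset\cdots$ by compact connected submanifolds, each in the interior of the next, such that:

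- $M_1$ contains an incompressible torus;
- no component of $M\setminus\operatorname{int}M_i$ is compact;
- every member of the family meeting $M_i$ lies in $\operatorname{int}M_{i+1}$.

Put $M_0=\emptyset$ and $W_i=\operatorname{int}M_{i+1}\setminus M_{i-1}$. Assign each member to $W_i$, where $M_i$ is the first term it meets. Each shell $W_i$ contains the finitely many members assigned to it. The shells are locally finite, and distinct shells of the same parity are disjoint. They are full, since each component of $M\setminus W_i$ is noncompact or contains an incompressible torus.

**Step 1: canonical tori.** Choose shells for the canonical members of $\mathcal F$. In each shell, make the assigned tori disjoint by tightening. Then tighten the union of the odd families against the union of the even families. By Lemma 2.1 we obtain a locally finite disjoint union $C$ of tori representing all canonical classes.

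Tighten each noncanonical member of $\mathcal F$ separately against $C$. These members now miss $C$, and they remain locally finite by Lemma 2.1(c).

**Step 2: a Seifert submanifold.** Every noncanonical torus $T$ crosses a member of $\mathcal F$, because it crosses some $U$ and $U\prec\mathcal F$. For each noncanonical $T\in\mathcal F$, choose such a member $T^*$. Since $T^*$ meets $T$, the sets $T\cup T^*$ are locally finite.

Choose new shells for these sets. Each $W_i\setminus C$ is full. By Lemma 2.2 it contains a large $N_i$ into which all the tori assigned to $W_i$ can be isotoped. Apply Lemma 2.3 to
$$E=\bigcup_{i\text{ even}}N_i,\qquad O=\bigcup_{i\text{ odd}}N_i.$$
We get a Seifert submanifold $\Sigma$ with incompressible boundary, disjoint from $C$, into which every noncanonical member of $\mathcal F$ can be isotoped.

**Step 3: every noncanonical torus $T$ is isotopic into $\Sigma$.** Choose a finite set $\mathcal F_0$ of noncanonical members of $\mathcal F$ that dominates $T$ and includes a torus crossing $T$. Isotope its members into the interior of a compact Seifert submanifold $N\subset\operatorname{int}\Sigma$. The solid tori added in filling $N$ contain no component of $\partial\Sigma$, so $\widehat N\subset\Sigma$.

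No component of $\partial\widehat N$ crosses a member of $\mathcal F_0$, so none crosses $T$. Tightening therefore makes $T$ disjoint from $\partial\widehat N$. Since $T$ still meets a member of $\mathcal F_0$, it lies in $\widehat N$.

**Step 4: the splitting.** Let $\Sigma^+$ be the disjoint union of $\Sigma$ and a thin product neighbourhood of $C$. Let $\mathcal C$ be the set of components of $\partial\Sigma^+$. Every incompressible torus is isotopic into $\operatorname{int}\Sigma^+$, so the tori of $\mathcal C$ are canonical. Every canonical class occurs in $\mathcal C$.

Finally, let $T$ be an incompressible torus in the interior of a piece $X$ outside $\Sigma^+$. It is incompressible in $M$, so by (F3) it cobounds a product with a torus in $\operatorname{int}\Sigma^+$. The components of $\partial\Sigma^+$ in this product form a finite nonempty set of tori parallel to $T$. The nearest one cobounds a product with $T$ inside $X$. Hence $X$ is atoroidal, and $\mathcal C$ is a JSJ splitting. ∎

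## 4. A finiteness property implying (4)

Let $K$ be compact and let $S$ be a system. A *stack* is an embedded product $A\times[0,1]\subset M$, where $A$ is an annulus with non-contractible core, such that:

- $S$ meets it in $A\times J$, for a finite nonempty set $J\subset(0,1)$;
- $\partial A\times[0,1]$ misses $K$.

Consider the following property.

**$(H_K)$** There is an integer $h$ such that, from any finite set of pairwise non-crossing classes outside $\mathcal T(K)$, one can discard at most $h$ classes and represent the rest by a system $S$ for which at most $h$ disjoint stacks cover $S\cap K$.

**Proposition 4.1.** *Assume $(H_K)$.*

(a) *At most $4h$ canonical classes lie outside $\mathcal T(K)$.*

(b) *If $T_1,\dots,T_n$ are pairwise non-crossing and $T_i\not\prec\{T_1,\dots,T_{i-1}\}\cup\mathcal T(K)$ for every $i$, then $n\le 11h$.*

*Proof.* In both parts we must bound the size of a finite set of distinct, pairwise non-crossing classes $T_i$ outside $\mathcal T(K)$. Apply $(H_K)$ to it. Each component of $S$ meets $K$, and hence meets a stack. So the part of $S$ outside the stacks consists of annuli disjoint from $K$.

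Let $N_0$ be the union of the stacks and thin neighbourhoods of these annuli. It is a circle bundle over a surface $F_0$ made of at most $h$ rectangles, with bands attached along two opposite sides of each. In the $j$-th rectangle let $a_j$ be the middle arc parallel to those two sides. It is properly embedded in $F_0$.

The projection of $K\cap N_0$ lies in the rectangles and misses the attaching sides. A circle missing all the $a_j$ can therefore be pushed off this projection. Thus:

$(\dagger)$ The torus over a two-sided circle in $F_0\setminus\bigcup a_j$ can be isotoped off $K$.

The filling $\widehat N_0$ has at most $h$ components. Discard those that are not large, each of which contains just one $T_i$. We have now discarded at most $2h$ tori in all. Let $N$ be what remains, restrict $F_0$ accordingly, and put $F=F_N$. Then $F$ is obtained from $F_0$ by capping some boundary circles with discs or once-punctured discs. Each remaining $T_i$ equals $T(c_i)$, where the $c_i$ are distinct, disjoint geodesics.

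**(a)** If $T_i$ is canonical, no curve crosses $c_i$, so $c_i$ is a boundary circle of $F$. By $(\dagger)$ it contains an endpoint of some $a_j$. There are at most $2h$ such circles, which proves (a).

**(b)** Let $Z$ be a regular neighbourhood in $F_0$ of the arcs $a_j$ together with the boundary circles they meet. The Euler characteristic of each component of $Z$ is minus the number of arcs it contains. So $Z$ has total $|\chi|\le h$ and at most $3h$ boundary circles.

Let $D$ be the set of curves of $F$ represented by circles of $\partial Z\setminus\partial F_0$, ignoring circles that bound discs or once-punctured discs. Then $|D|\le3h$.

Cut $F$ along the geodesics of $D$. Up to isotopy, each piece is a component of $Z$ or of $\overline{F_0\setminus Z}$, with some boundary circles capped by discs or once-punctured discs. Call the piece *inner* in the first case and *outer* in the second. Distinct pieces come from distinct components, and capping does not decrease $\chi$. Hence
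$$\sum_{Y\text{ inner}}|\chi(Y)|\le h.$$
By $(\dagger)$, we have $T(c)\in\mathcal T(K)$ whenever $c\in D$ or $c$ lies in the closure of an outer piece. Let $G$ be the union of $D$ and markings of all outer pieces. It is finite, and its tori belong to $\mathcal T(K)$.

By hypothesis, for each remaining $i$ there is a torus $U_i$ that crosses $T_i$, but crosses no $T_j$ with $j<i$ and no torus over $G$. By Lemma 2.2, enlarge $N$ to a large $N'$ in which $U_i=T(u_i)$ for all $i$. All our choices in $F$ were choices of isotopy classes. We may therefore realize everything by geodesics in $F_{N'}$, identifying $\operatorname{int}F$ with a union of complementary components of the geodesics of $\partial F$.

By Lemma 2.4, $u_i$ crosses $c_i$, but crosses no earlier $c_j$ and no member of $G$. In particular the $u_i$ are distinct. By $(\ast)$, they miss the interiors of the outer pieces. We count three kinds of indices.

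*First, $c_i$ crosses no member of $D$.* Then $c_i$ lies in the closure of a piece. This piece is inner, because $T_i\notin\mathcal T(K)$. Pants decompositions of the inner pieces have at most $h$ pants in all, so there are at most $3h$ such indices.

*Second, $u_i\in D$.* There are at most $3h$ such indices.

*Third, neither holds.* Then $u_i$ is disjoint from $D$, and $D$ cuts $c_i$ into arcs. Choose one of these arcs, $\alpha_i$, that $u_i$ crosses. It is an essential proper arc in an inner piece.

The arcs $\alpha_i$ are disjoint, and no two are parallel. Indeed, parallel arcs $\alpha_j,\alpha_i$ with $j<i$ would cobound a geodesic quadrilateral whose other two sides lie in $D$. The geodesic $u_i$ enters it through $\alpha_i$. It cannot leave through $D$, nor through $\alpha_i$, since geodesics form no bigons. So it would cross $\alpha_j\subset c_j$, a contradiction.

A surface $Y$ with $\chi(Y)<0$ contains at most $3|\chi(Y)|$ disjoint non-parallel essential arcs. So there are at most $3h$ indices of the third kind. Altogether $n\le2h+9h$. ∎

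**Proposition 4.2.** *If $(H_K)$ holds for every compact $K$, then (4) holds.*

*Proof.* Fix $K$. In each of the six sets of Lemma 2.5, keep choosing a class not dominated by $\mathcal T(K)$ together with the classes already chosen from that set. By Proposition 4.1(b), the process stops. By transitivity we obtain a finite set $\mathcal E$ with $\mathcal T\prec\mathcal E\cup\mathcal T(K)$.

Take an exhaustion $K_1\subset K_2\subset\cdots$ and corresponding finite sets $\mathcal E_i$. Enlarge each by at most one class so that $\bigcup\mathcal E_i=\mathcal T$. Since $\mathcal E_{i+1}$ is finite, there is a finite $\mathcal G_i\subset\mathcal T(K_i)$ with
$$\mathcal E_{i+1}\prec\mathcal E_i\cup\mathcal G_i.$$
By induction, $\mathcal E_1\cup\bigcup_i\mathcal G_i$ dominates every $\mathcal E_i$, and hence dominates $\mathcal T$. Representing $\mathcal G_i$ by tori missing $K_i$ makes this family locally finite.

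Finally, enumerate the canonical classes. Represent the $j$-th by a torus missing $K_i$ for the largest possible $i\le j$, or arbitrarily if there is no such $i$. By Proposition 4.1(a), these representatives are locally finite. Add them to the family. ∎

## 5. Proofs of Theorem 1 and its corollaries

By Sections 3 and 4, it remains to show that (2) and (3) each imply $(H_K)$ for all $K$, and that (1) implies both.

### (2) implies $(H_K)$

Take $L\supset K$ as in (2). Adding its compact complementary components makes $L$ irreducible and preserves the property in (2). Represent the given classes by a system $S$ meeting $\partial L$ in non-contractible curves only, and in as few as possible.

The components of $S\cap L$ are incompressible tori and annuli. No annulus is boundary-parallel, since pushing a parallelism region out of $L$ would remove curves. By (F5), there are at most $h=h(L)$ parallelism classes. Discard the at most $h$ tori contained in $L$.

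Any component of $S\cap L$ in a product region between two parallel annuli is parallel to both. So the annuli of one class are linked in a chain by product components of $L|S$. Take the union of these annuli and products, omitting one product if the chain closes up, and thicken it slightly. This is a stack, with $\partial A\times[0,1]\subset\partial L$. These stacks are disjoint and cover $S\cap K$. ∎

### (3) implies $(H_K)$

Stacks for a larger compact set are also stacks for $K$, so the following lemma suffices.

**Lemma 5.1.** *Let $K$ be a finite subcomplex of a triangulation of $M$, and let $L$ be compact. There is an $h$ with the following property. Let $S$ be a normal system in which each point of $S\cap K$ lies on a non-contractible loop in $S\cap L$. After discarding at most $h$ components, $S\cap K$ is covered by at most $h$ disjoint stacks.*

*Proof.* Choose a union of $t$ tetrahedra whose interior $\Omega$ contains $K\cup L$. Note that $\Omega$ is a union of open simplices. Call the components of $S\cap\Omega$ *sheets*.

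In each tetrahedron the normal discs form at most five parallel families. Call the region between consecutive discs of a family a *prism*. Fibre the prisms by intervals, compatibly along faces, with each interval in a single open simplex. At most $10t$ sides of normal discs in our tetrahedra fail to face a prism.

If one side of a sheet $A$ faces only prisms, the adjacent component of $\Omega|S$ is an $I$-bundle. It is either a product $A\times I$, or a twisted bundle with horizontal boundary $A$. Link the sheets through the products into maximal chains.

Every chain has an end at which some normal disc fails to face a prism. Otherwise the chain and its adjacent bundles would fill a component of $\Omega$, whereas prisms never fill a tetrahedron. So there are at most $10t$ chains. Each is a product $A\times I$ with its sheets as levels, where $I$ may be a point.

Since $K$ is a subcomplex, it meets a chain in $(A\cap K)\times I$. Keep only the chains meeting $K$. For each, choose a compact connected subsurface $A_0\subset A$ whose interior contains $A\cap K$ and a non-contractible loop. The hypothesis provides such a loop. The copies $A_0\times\{p\}$ at the levels of the sheets, over all these chains, are disjoint subsurfaces of $S$. None lies in a disc of $S$.

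Let $\delta$ be a contractible boundary circle of $A_0$. At each level, $\delta\times\{p\}$ bounds a disc $\Delta_p\subset S$ whose interior misses all these subsurfaces. The discs are therefore disjoint. For consecutive levels $p<q$, the sphere
$$\Delta_p\cup(\delta\times[p,q])\cup\Delta_q$$
bounds a ball. The interior of this ball misses $S$ and all the products $A_0\times I$, because each component of these sets, after the sphere is removed, contains a non-contractible loop.

Add all these discs and balls. Each $A_0\times I$ becomes a product $A_1\times I$, where $A_1$ is an essential annulus or a whole torus. The products remain disjoint, and $\partial A_1\times I$ misses $K$.

If $A_1$ is a torus, its chain has just one sheet, since the components of $S$ are not parallel. Discard that torus. The other products, slightly thickened, are the required stacks. Take $h=10t$. ∎

### (1) implies (2) and (3)

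Let $\Sigma$ be the union of the Seifert pieces of a JSJ splitting, shrunk slightly so as to be embedded and disjoint. Let $p:\Sigma\to B$ be the projection to the base.

We claim that every system is equivalent to a vertical system in $\operatorname{int}\Sigma$. Tighten it against $\partial\Sigma$. By Lemma 2.1(b) it becomes disjoint from $\partial\Sigma$.

Suppose a component $T$ lies outside $\Sigma$. As $T$ is also homotopic into $\Sigma$, the group $\pi_1T$ fixes two vertices of the tree dual to $\partial\Sigma$, and hence fixes an edge. So $T$ is homotopic into a component of $\partial\Sigma$, necessarily a torus. By (F3), we may replace $T$ by a parallel copy of that torus just inside $\Sigma$. Now (F4), applied in a compact fibred submanifold containing the system, proves the claim.

For (2), choose a proper PL function $f:M\to[0,\infty)$ that is constant on the fibres of $\Sigma$. Put $L=f^{-1}[0,s]$ for a large generic $s$. A vertical system in general position meets $\partial L$ in regular fibres, which are essential in its tori.

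For (3), use that $p$ is a proper PL map. Triangulate $M$ and $B$ so that $\Sigma$ is a subcomplex, $p$ is simplicial, and the cone points are vertices. The multicurve under a vertical system can be isotoped, avoiding the cone points, to consist of straight normal arcs. Its preimage then meets each tetrahedron in plane sections missing the vertices, so it is normal. Take $L=p^{-1}(p(K\cap\Sigma))$ and use fibres as the loops.

This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Local finiteness of the canonical tori is necessary by definition.

For sufficiency, we first check that every system is equivalent to a normal one whose components have least weight. This is the standard exchange argument (compare [JR]). Inductively, let $S'$ be a system of least weight tori, and let $T$ be a least weight torus crossing none of them, in general position.

If some curve of $T\cap S'$ is contractible, consider all discs in either surface bounded by intersection curves. Choose one of least weight that is also innermost. It defines a move on the other surface that does not increase weight.

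If $T\cap S'$ is nonempty and has no contractible curve, the proof of Lemma 2.1 gives a solid torus $R$ meeting $T$ and $S'$ exactly in two parallel annuli that form $\partial R$. Move the annulus of greater or equal weight across $R$.

These steps make $T$ and $S'$ disjoint without increasing weights. At the end, normalize the whole system, which does not increase weights either.

Now fix $K$. Only finitely many canonical classes lie outside $\mathcal T(K)$, and we discard them. Represent any finite set of pairwise non-crossing noncanonical classes as above. Then (B′) and Lemma 5.1 give $(H_K)$. Proposition 4.2 and Section 3 give the splitting.

Finally, (B) implies (B′) because the triangulation is locally finite. Hypothesis (A) gives locally finite representatives of the canonical classes, because only finitely many normal isotopy classes of normal tori of bounded weight meet a given tetrahedron [M1, Proposition 2.3]. ∎

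### Proof of Corollary 3

If $\partial L$ is incompressible, innermost disc isotopies remove all contractible intersection curves between a system and $\partial L$. So (2) holds. ∎

## 6. Proof of Theorem 4

We use an end sum along knotted rays, a construction studied by Myers [My2]. We need the following case of [My1, Theorem 1.1]. In a compact connected orientable 3-manifold without boundary spheres, every proper arc is homotopic rel endpoints to an arc whose exterior is *excellent*. In particular, that exterior is irreducible, has incompressible boundary, and all its incompressible annuli and tori are boundary-parallel.

Let $X$ be the product of $S^1$ and the one-ended orientable surface of infinite genus. Write $X=X_1\cup X_2\cup\cdots$, where $X_1$ lies over a one-holed torus and each later $X_n$ lies over a two-holed torus. Let $\Theta_n$ be the torus $X_n\cap X_{n+1}$.

For $n\ge2$, choose an arc in $X_n$ from $\Theta_{n-1}$ to $\Theta_n$ with excellent exterior $Y_n$. Choose the endpoints so that the arcs form a ray. The boundary of $Y_n$ is a genus two surface $\Phi_{n-1}\cup A_n\cup\Phi_n$. Here $\Phi_n\subset\Theta_n$ is a one-holed torus and $A_n$ is the annulus around the arc. All three subsurfaces are incompressible in $Y_n$.

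Put $Y=X_1\cup Y_2\cup Y_3\cup\cdots$. Its boundary is a plane $P$. The removed neighbourhood of the ray is a half-space bounded by $P$, so $X$ is $Y$ with an external collar attached. Thus $\operatorname{int}Y\cong X$.

Let $M$ be the double of $Y$. It is open, orientable and one-ended. It is irreducible by an innermost disc argument on $P$. Let $K$ be the union of the two copies of $X_1$, a compact connected set.

**$M$ has no canonical torus.** An incompressible torus meets $P$ in contractible curves, so it can be isotoped into a copy of $\operatorname{int}Y\cong X$. In $X$ it is isotopic to the torus over a non-boundary curve of a large enough compact subsurface. By Lemma 2.4, it is crossed by another torus in $X$.

There is a retraction $M\to Y$ sending the other half into the plane $P$. It shows that tori incompressible in $\operatorname{int}Y$ are incompressible in $M$. It also turns a homotopy in $M$ moving one such torus off another into a homotopy in $Y$ doing the same, which can then be pushed off $P$. So the two tori still cross in $M$.

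**Every incompressible torus meets $K$.** Suppose $T$ misses $K$. The manifold $M\setminus K$ is irreducible, and the annulus $P\setminus K$ is incompressible in it by van Kampen's theorem. Curves of $T\cap P$ are contractible in $M$, hence in $T$, hence in $P\setminus K$. We can therefore remove them by isotopy in $M\setminus K$, and assume $T\subset\operatorname{int}\bigcup_{n\ge2}Y_n$.

Within this set, minimize the number of curves in which $T$ meets the $\Phi_n$. Any remaining curves are essential in $T$. If there are any, some component of $T\cap Y_n$ is an incompressible annulus, parallel to an annulus $Q\subset\partial Y_n$.

If $Q$ contained $A_n$, their cores would be isotopic, and $\partial Q$ would be contractible in $M$. This is impossible. So $Q$ lies in $\Phi_{n-1}$ or $\Phi_n$, and pushing across $Q$ reduces the number of curves, a contradiction.

Thus $T$ lies in some $Y_n$ and is boundary-parallel there. This is impossible, since $\partial Y_n$ has genus two.

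**$M$ has no JSJ splitting.** Otherwise Theorem 1 gives a locally finite dominating family $\mathcal F$. All its members meet $K$, so it is finite. As in Step 2 of Section 3, every noncanonical torus crosses a member of $\mathcal F$.

But the members of $\mathcal F$ can be isotoped into compact subsets of the two copies of $\operatorname{int}Y\cong X$. For large $n$, a copy of $\Theta_n$ misses them all. This torus is incompressible and noncanonical, a contradiction. ∎
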